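\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PMTL}{\ensuremath{\mathbf{\Pi MTL}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{The Complexity of the Logic of Cancellative $t$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that provability and finite consequence in \PMTL, the logic of cancellative left-continuous $t$-norms, are \textbf{coNEXP}-complete. Invertible rules on relational hypersequents reduce a formula to systems of linear inequalities and forbidden intervals. We solve these systems one level at a time by linear programming, and obtain countermodels described by $2^{O(n\log n)}$ bits, where $n$ is the size of the formula. The method does not need weakening, so it also decides the equational and quasi-equational theories of semilinear cancellative commutative residuated lattices, which are \textbf{coNEXP}-complete as well. For the lower bound, we show that short formulas can express arithmetic on integers of doubly exponential magnitude.
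\end{abstract}

\section{Introduction}

A $t$-norm $*$ is \emph{cancellative} if $x*z=y*z$ and $z>0$ imply $x=y$. Up to isomorphism, the only continuous cancellative $t$-norm is the product of real numbers, whose logic is Product logic $\mathbf{\Pi}$. Left-continuity, however, is all that is needed for a residuum to exist. The corresponding logic \PMTL\ was introduced by H\'ajek \cite{Hajek} as the cancellative extension of the logic \textbf{MTL} of Esteva and Godo \cite{EG}. Hor\v{c}\'{\i}k \cite{H05} proved that its theorems are exactly the common tautologies of all cancellative left-continuous $t$-norms.

This paper determines the computational complexity of \PMTL. Product logic and Basic Logic \textbf{BL} are \textbf{coNP}-complete \cite{BHKS,BHMV}, but much less is known once continuity is dropped (see the survey \cite{Han}). The bounds obtained from well-quasi-orders, most recently the Ackermannian bound of \cite{BGR}, concern logics given by analytic structural rules and do not cover cancellation. Finite models do not help either, since a finite \PMTL-chain has at most two elements. Hor\v{c}\'{\i}k \cite{H06} proved that \PMTL\ is nevertheless decidable. As far as we know, its complexity has remained open since then, with no elementary upper bound and no lower bound beyond \textbf{coNP}-hardness. Removing weakening and the bottom element leads to the semilinear commutative members of the variety of cancellative residuated lattices \cite{BCGJT,MT}. For these we know of no earlier decision procedure.

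Our starting point is the method of Bova and Montagna for \textbf{BL} \cite{BM}. They remove all occurrences of a subformula at once by invertible rules on relational hypersequents. They then decide each leaf by sorting its variables into levels and solving linear constraints within the levels. Two obstacles arise for \PMTL. An implication asserts that a whole interval contains no truth value, so a leaf stands for infinitely many conditions. Moreover, the levels cannot be read off the leaf. We overcome both by inserting new levels into an arbitrary countermodel, each of them a small solution of a finite linear program, until the original countermodel becomes redundant.

This places unprovability in nondeterministic time $2^{O(n\log n)}$, with or without weakening (Theorem~\ref{Upper}). We then prove that it is \textbf{NEXP}-hard (Theorem~\ref{Main}). In particular, \PMTL\ is not in \textbf{coNP}, unconditionally.

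Several other ingredients have a history. The use of finitely generated submonoids of lexicographic products goes back to \cite{H05}. Replacing a real vector by a sequence of small integer vectors is reminiscent of Frank and Tardos \cite{FT}. The arithmetical part of the lower bound combines ideas of Bertoni, Mauri and Sabadini \cite{BMS} and of Manders and Adleman \cite{MA} with the classical definition of multiplication from least common multiples (see \cite{Rob}).

Section~\ref{prelim} fixes the semantics and recalls some facts on polyhedra. Section~\ref{rules} gives the rules and the reduction trees. Section~\ref{leaves} shows how to check a leaf and how to build a small countermodel. Section~\ref{complexity} derives the upper bound and proves the matching lower bound.

\section{Preliminaries}\label{prelim}

\begin{definition}[formula]
\emph{Formulas} are built from variables and the constant $e$ by the connectives $\odot,\rightarrow,\wedge,\vee$. A \PMTL\ \emph{formula} may also contain $\bot$, and $\neg A$ stands for $A\rightarrow\bot$. The logic \PMTL\ extends $\mathbf{MTL}$ by the schema $\neg A\vee((A\rightarrow(A\odot B))\rightarrow B)$, with $e$ read as truth.
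\end{definition}

A \emph{commutative residuated lattice} is a lattice with a commutative monoid structure $(\odot,e)$ and an operation $\rightarrow$ such that $x\odot y\le z$ if and only if $y\le x\rightarrow z$. It is \emph{integral} if $e$ is its top. It is \emph{cancellative} if its monoid is, which is equivalent to the identity $x\rightarrow(x\odot y)=y$. The subdirect products of totally ordered cancellative commutative residuated lattices form a variety $\mathsf{C}$, whose integral members form a variety $\mathsf{IC}$. A quasi-identity holds in either variety if and only if it holds in its totally ordered members.

We write these algebras additively and reverse their order, so that smaller values are truer. An \emph{o-group} is a totally ordered Abelian group. Products of o-groups are always ordered lexicographically, the first coordinate being the most significant.

\begin{definition}[chain, valuation]
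A \emph{chain} is a submonoid $M$ of an o-group such that
\[ \ceil{g}=\min\{m\in M: m\ge g\} \]
exists for every $g\in M-M$. It is \emph{integral} if it has no negative element. A \emph{valuation} into $M$ is a map $v$ from formulas to $M$ with $v(e)=0$ and
\begin{align*}
v(A\odot B)&=v(A)+v(B), & v(A\wedge B)&=\max(v(A),v(B)),\\
v(A\rightarrow B)&=\ceil{v(B)-v(A)}, & v(A\vee B)&=\min(v(A),v(B)).
\end{align*}
\end{definition}

A totally ordered cancellative commutative monoid embeds in its o-group of differences. Hence the chains are exactly the totally ordered members of $\mathsf{C}$, and the integral chains those of $\mathsf{IC}$ (compare \cite{MT}). In an integral chain, $v(A\rightarrow B)>0$ if and only if $v(A)<v(B)$.

To interpret \PMTL\ formulas, we add to an integral chain a largest element $\infty=v(\bot)$, absorbing for $+$. We put $v(A\rightarrow B)=0$ if $v(A)=\infty$, and $v(A\rightarrow B)=\infty$ if $v(A)<\infty=v(B)$. The resulting algebras are the nontrivial totally ordered \PMTL-algebras, so the completeness theorem of \cite{EG,Hajek} reads as follows.

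\begin{theorem}\label{Completeness}
$\Gamma\vdash_{\PMTL}A$ if and only if, for every integral chain $M$, every valuation into $M\cup\{\infty\}$ that vanishes on $\Gamma$ vanishes on $A$.
\end{theorem}

\begin{example}
In $M=\{0,2,3,4,\dots\}$, let $v(p)=2$ and $v(q)=3$. Then $v(p\odot(p\rightarrow q))=4$ and $v(p\wedge q)=3$, so the divisibility law of $\mathbf{BL}$ fails. In $M=\N\times\N$, let $v(p)=(0,1)$ and $v(q)=(1,0)$. Then $v(p\rightarrow q)=v(q)$, which is impossible for positive values in a submonoid of $\R$.
\end{example}

We use Dickson's lemma: every infinite sequence in $\N^d$ has a term that is coordinatewise below a later term. We also use a consequence of H\"older's theorem: a nontrivial finitely generated o-group has a nonzero order-preserving homomorphism to $\R$. Finally, we need the following facts, where $\|\cdot\|$ is the maximum norm.

\begin{fact}\label{LP}
\begin{enumerate}
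\item[(i)] A pointed cone in $\R^d$, defined by homogeneous linear equations and weak inequalities with integer coefficients of absolute value at most $N$, is generated by integer vectors of norm at most $(dN)^d$.
\item[(ii)] Let $R$ be an integer matrix with $d$ columns and entries of absolute value at most $K$, where $K\ge\max(2,d)$. There is $D=K^{O(d)}$ with the following property. If $f\in\Z^d$, $\|f\|\le K$, $z\in\N^d$ and $Rz=Rf$, then $z=z_0+h_1+\dots+h_k$, where $z_0,h_i\in\N^d$ have norm at most $D$ and $Rh_i=0$.
\item[(iii)] The feasibility of an integer linear program with $d$ variables and binary size $s$ is decidable in time $d^{O(d)}s^{O(1)}$.
\end{enumerate}
\end{fact}

Item (i) follows from Cramer's rule. For (ii), write $z$ as a convex combination of vertices of $\{z\ge0:Rz=Rf\}$ plus a nonnegative combination of at most $d$ integer rays given by (i), and split off the integer parts of the coefficients of the rays; see \cite[Chapters 16--17]{Sch}. Item (iii) is Kannan's theorem \cite{Kan}.

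\section{Logical Rules and Reduction Trees}\label{rules}

\begin{definition}[relational hypersequent]
A \emph{form} is a formal integer linear combination of formulas. Valuations extend to forms by linearity. A \emph{relational sequent} is an expression $f\le g$, $f<g$ or $f\sqsubset g$, where $f,g$ are forms. A valuation $v$ into $M$ satisfies the first two in the evident sense, and satisfies $f\sqsubset g$ if $M$ meets the interval $[v(f),v(g))$.

A \emph{relational hypersequent} is a finite set of relational sequents, written $S_1|\dots|S_k$. It is satisfied if one of its members is, and \emph{falsified} otherwise. It is \emph{plain} if $\sqsubset$ does not occur in it, and \emph{irreducible} if all its formulas are variables. Its \emph{size} is its number of symbols, with coefficients written in unary.
\end{definition}

We abbreviate $f<g\,|\,g<f$ by $f\ne g$. A reducible hypersequent $H$ has a subformula that is either $e$ or of the form $p\circ q$, with $p,q$ variables and $\circ$ a connective. We call the first such subformula the \emph{pivot} of $H$. Given a fresh variable $r$, let $H'$ result from replacing every occurrence of the pivot by $r$, including those inside larger formulas.

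\begin{definition}[rules]
According to the pivot of $H$, the rule with conclusion $H$ is one of
\begin{gather*}
(e)\ \frac{r\ne0\,|\,H'}{H}\qquad
(\odot)\ \frac{r\ne p+q\,|\,H'}{H}\qquad
(\rightarrow)\ \frac{r<q-p\,|\,q-p\sqsubset r\,|\,H'}{H}\\[1ex]
(\wedge)\ \frac{p<q\,|\,r\ne p\,|\,H'\qquad q<p\,|\,r\ne q\,|\,H'}{H}\\[1ex]
(\vee)\ \frac{q<p\,|\,r\ne p\,|\,H'\qquad p<q\,|\,r\ne q\,|\,H'}{H}
\end{gather*}
The part of a premise that precedes $H'$ is its \emph{antecedent}.
\end{definition}

\begin{lemma}[soundness, invertibility]\label{Invertible}
A valuation that falsifies a premise of a rule falsifies its conclusion. A valuation that falsifies the conclusion can be changed at $r$ so as to falsify a premise.
\end{lemma}
\begin{proof}
A valuation $v$ falsifies some antecedent if and only if $v(r)$ is the value of the pivot. For $(\rightarrow)$, the antecedent is false exactly when $v(r)\ge v(q)-v(p)$ and no smaller element of the chain has this property. The other cases are immediate. When $v(r)$ is the value of the pivot, $v$ falsifies $H'$ if and only if it falsifies $H$.
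\end{proof}

\begin{definition}[reduction tree]
The \emph{reduction tree} of a plain hypersequent $H$ has root $H$. The children of a reducible node are the premises of its rule, and the irreducible nodes are the \emph{leaves}.
\end{definition}

\begin{proposition}\label{Tree}
Let $H$ be plain, of size $n$.
\begin{enumerate}
\item[(i)] The reduction tree of $H$ has height at most $n$, and its nodes have size $O(n)$.
\item[(ii)] $H$ can be falsified in a chain $M$ if and only if some leaf can be falsified in $M$.
\item[(iii)] Every $\sqsubset$ sequent of a leaf has the form $q-p\sqsubset r$, and the leaf then also contains $r<q-p$.
\end{enumerate}
\end{proposition}
\begin{proof}
A rule lowers the number of distinct subformulas other than variables. It adds an antecedent of constant size, which contains only variables and is never rewritten. This gives (i) and (iii). Item (ii) follows from Lemma~\ref{Invertible}.
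\end{proof}

\section{Leaf Check and Countermodel Construction}\label{leaves}

In this section we decide whether a leaf can be falsified. We first restate the question in terms of o-groups alone, and then bound the size of a solution. We identify $d$ variables with the unit vectors of $\Z^d$. Forms in these variables are then the elements of $\Z^d$, and sums of variables are the elements of $\N^d$.

\begin{definition}[gap system]
A \emph{gap system} in $d$ variables consists of finitely many \emph{sign conditions} $f\ge0$ or $f>0$, with $f\in\Z^d$, and finitely many \emph{gaps} $(l,u)\in\Z^d\times\Z^d$. We require a distinguished variable $c$ such that $(-c,0)$ is a gap and, for every gap $(l,u)$, the conditions $0\le u-l\le c$ belong to the system.

A \emph{solution} is a homomorphism $x$ from $\Z^d$ to an o-group that satisfies the sign conditions and such that, for every gap $(l,u)$, no $z\in\N^d$ has $x(l)\le x(z)<x(u)$.
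\end{definition}

If $x$ is a solution, $z\in\N^d$ and $x(z)<0$, then $x(z)<-x(c)$. By induction,
\begin{equation}\label{Negative}
z\in\N^d\text{ and }x(z)<0\quad\text{imply}\quad x(z+kc)<0\text{ for all }k\in\N.
\end{equation}

Let $H$ be a leaf. The system $\Sigma(H)$ has the negations of the $\le$ and $<$ sequents of $H$ as sign conditions, and a gap $(l,u)$ for each sequent $l\sqsubset u$ of $H$. It also has a fresh variable $c$, with the gap and the conditions required by the definition. The system $\Sigma^+(H)$ requires, in addition, that every variable be nonnegative.

\begin{proposition}\label{GapSystems}
A leaf $H$ can be falsified in a chain if and only if $\Sigma(H)$ has a solution. It can be falsified in an integral chain if and only if $\Sigma^+(H)$ has a solution.
\end{proposition}
\begin{proof}
$(\Rightarrow)$ Let $v$ falsify $H$ in $M$. We only have to find a suitable value in $M$ for $c$. For $a\in M$, put $\rho(a)=a+\ceil{-a}$, a nonnegative element of $M$. If $m\in M$ is negative, then $\ceil{-a}+m$ is an element of $M$ below $\ceil{-a}$, hence below $-a$. Thus $m+\rho(a)$ is again a negative element of $M$.

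Let $v(c)$ be the sum of $\rho(v(p))$ over the sequents $q-p\sqsubset r$ of $H$. By the above, $m+v(c)<0$ for every negative $m\in M$, so $M$ misses $[-v(c),0)$. For each of these sequents, Proposition~\ref{Tree}(iii) gives
\[ v(r)=\ceil{v(q)-v(p)}\le v(q)+\ceil{-v(p)}. \]
Hence $0\le v(r)-v(q-p)\le\rho(v(p))\le v(c)$. So $v$ solves $\Sigma(H)$, and it solves $\Sigma^+(H)$ if $M$ is integral.

$(\Leftarrow)$ Let $x$ be a solution, $G_0=x(\Z^d)$ and $M_0=x(\N^d)$. It suffices to extend $M_0$ to a chain that misses $[x(l),x(u))$ for every gap. If $x$ solves $\Sigma^+(H)$, then $M_0$ is well ordered by Dickson's lemma and is cofinal in $G_0$. So $M_0$ is already an integral chain.

In general, let $\Lambda$ be the convex subgroup of $G_0$ generated by $x(c)$. By (\ref{Negative}), $M_0\cap\Lambda$ has no negative element. The o-group $Q=G_0/\Lambda$ is finitely generated, hence free, so $G_0\cong Q\times\Lambda$. Identify $G_0$ with $Q\times\{0\}\times\Lambda$ inside $G=Q\times\Z\times\Lambda$, and put $\eta=(0,1,0)$. Let $M$ be the monoid generated by $\eta$ and the elements $x(p)$ and $\eta-x(p)$, for all variables $p$. The middle coordinate is nonnegative on $M$ and vanishes only on $M_0$. Therefore $M$ has no negative element in the convex subgroup $\Lambda'=\{0\}\times\Z\times\Lambda$.

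It follows that $M$ meets each coset of $\Lambda'$ in a well-ordered set. Indeed, by Dickson's lemma, an infinite sequence in such a set has a term $m$ and a later term $m'$ with $m'-m\in M\cap\Lambda'$, so that $m\le m'$. Moreover, for each $g\in G$ we have $g+k\eta\in M$ for all large $k$. So $M$ has a least element $\ge g$ in the convex set $g+\Lambda'$, and this element is $\ceil{g}$. Thus $M$ is a chain.

Finally, $x(u)-x(l)\in\Lambda$ for every gap. An element of $M$ in $[x(l),x(u))$ would therefore have middle coordinate $0$ and belong to $M_0$, which is excluded.
\end{proof}

The next lemma is the core of the upper bound. For an integer matrix $R$ with $r$ rows and $d$ columns and a homomorphism $x:\Z^d\to G$, we write $(R,x)$ for the homomorphism $f\mapsto(Rf,x(f))$ into $\Z^r\times G$. The rows of $R$ are the levels built so far, and $r=0$ is allowed.

\begin{lemma}[level insertion]\label{Insertion}
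Let $y=(R,x)$ solve a gap system in $d$ variables. Let $K\ge\max(2,d)$ bound the absolute values of the entries of $R$ and of the coefficients of the system. Suppose that $x$ does not vanish on $L=\{f\in\Z^d:Rf=0\}$. Then there is a nonzero $w\in L$, with $\|w\|\le K^{O(d^3)}$, such that
\[ y':f\mapsto(Rf,\ w\cdot f,\ x(f)) \]
is also a solution.
\end{lemma}
\begin{proof}
We write $f\le_y g$ for $y(f)\le y(g)$, and similarly for $<$ and for $y'$. Note that $0\le_y f\le_y g$ and $g\in L$ imply $f\in L$. By H\"older's theorem, applied to $x(L)$, there is a nonzero $\xi\in\R^d$ with $R\xi=0$ such that
\begin{equation}\label{Leading}
f\in L\text{ and }f\ge_y0\quad\text{imply}\quad\xi\cdot f\ge0.
\end{equation}
For $N\ge K$, consider the cone
\[ \mathcal{C}(N)=\{w\in\R^d: Rw=0,\ w\cdot f\ge0\text{ whenever }f\in\Z^d,\ \|f\|\le N,\ \xi\cdot f\ge0\}. \]
It contains $\xi$ and lies in an orthant. By Fact~\ref{LP}(i), it is generated by a nonempty set of nonzero integer vectors of norm at most $(dN)^d$, which we call its \emph{generators}.

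Say that $w$ \emph{respects} $f$ if $f\notin L$, or $w\cdot f=0$, or $w\cdot f$ and $\xi\cdot f$ have the same sign. In each case $y(f)$ and $y'(f)$ have the same sign; in the last case this follows from (\ref{Leading}). Every $w\in\mathcal{C}(N)$ respects all forms of norm at most $N$.

Take $D$ from Fact~\ref{LP}(ii), and put
\[ N=D+2K,\qquad \mathcal{H}=\{h\in\N^d\cap L:\|h\|\le D\}. \]
We shall choose $w$ in $\mathcal{C}(N)$, so $y'$ will satisfy the sign conditions. It remains to exclude a \emph{violation}, that is, a gap $(l,u)$ and a vector $z\in\N^d$ with $l\le_{y'}z<_{y'}u$. Since $y$ is a solution, every violation has the following properties.
\begin{enumerate}
\item[(a)] $w$ fails to respect $z-l$ or $z-u$.
\item[(b)] We do not have both $u-l\in L$ and $w\cdot(u-l)=0$. Otherwise $R$ and $w$ would take the same values on $l$, $z$ and $u$, contrary to (a).
\item[(c)] $z=z_0+h_1+\dots+h_k$, with $z_0\in\N^d$, $\|z_0\|\le D$ and $h_i\in\mathcal{H}$. Indeed, (a) gives $Rz=Rl$ or $Rz=Ru$, so Fact~\ref{LP}(ii) applies.
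\end{enumerate}

\emph{Case 1: some $h\in\mathcal{H}$ has $h<_y0$.} By (\ref{Negative}), $0\le_y jc<_y-h$ for all $j\in\N$. Hence $c\in L$ and, by (\ref{Leading}), $\xi\cdot c=0$. Every gap has $0\le_y u-l\le_y c$, so $u-l\in L$ and $\xi\cdot(u-l)=0$. Any generator $w$ of $\mathcal{C}(N)$ then has $w\cdot(u-l)=0$, and (b) excludes violations.

From now on, assume that $h\ge_y0$ for all $h\in\mathcal{H}$. Then $\xi\cdot h\ge0$, and $h\ge_{y'}0$ for every choice of $w\in\mathcal{C}(N)$.

\emph{Case 2: $\xi$ vanishes on $\mathcal{H}$.} Let $w$ be any generator of $\mathcal{C}(N)$. It vanishes on $\mathcal{H}$ too. In a violation, $w$ respects $z_0-l$ and $z_0-u$, and therefore also $z-l$ and $z-u$. This contradicts (a).

In the remaining cases, fix $h^*\in\mathcal{H}$ for which $\xi\cdot h^*$ is positive and least possible. We claim that, for every $w\in\mathcal{C}(N)$, every violation satisfies
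\begin{equation}\label{Short}
Rl=Rz=Ru\quad\text{and}\quad0\le w\cdot(u-l)\le w\cdot h^*.
\end{equation}
We have $z_0\le_{y'}z<_{y'}u$. Since $w$ respects $z_0-u$, this gives $z_0<_y u$, and since $y$ is a solution, $z_0<_y l$. Thus $Rz=Rz_0\le Rl\le Rz$ lexicographically, so $z_0-l\in L$. As $\xi\cdot h^*>0$, there is a largest $j\in\N$ with $z_0+jh^*<_y l$. The vector $z_0+(j+1)h^*$ cannot fall in the gap under $y$, so it is $\ge_y u$. Hence $0\le_y u-l<_y h^*$. Therefore $u-l\in L$ and $0\le\xi\cdot(u-l)\le\xi\cdot h^*$. The forms $u-l$ and $h^*-(u-l)$ have norm at most $N$, and the claim follows.

\emph{Case 3: some generator $w$ of $\mathcal{C}(N)$ has $w\cdot h^*=0$.} For this $w$, (\ref{Short}) contradicts (b), so there is no violation.

\emph{Case 4: every generator $w$ of $\mathcal{C}(N)$ has $w\cdot h^*\ge1$.} Put $E=(dN)^d$. Then $\|w\|\le E\,(w\cdot h^*)$ holds for the generators, hence throughout $\mathcal{C}(N)$. Put $N'=N+dNED$ and let $w$ be a generator of $\mathcal{C}(N')\subseteq\mathcal{C}(N)$. Since $w\ne0$, we have $w\cdot h^*>0$. In a violation, $Rz=Ru$ gives $w\cdot z\le w\cdot u$, whence
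\[ \sum_{i=1}^k w\cdot h_i\le w\cdot(u-z_0)\le dNE\,(w\cdot h^*). \]
Each $h_i$ is of one of two kinds. Either $\xi\cdot h_i=0$, and then $w\cdot h_i=0$; or $\xi\cdot h_i\ge\xi\cdot h^*$, and then $w\cdot h_i\ge w\cdot h^*$. So at most $dNE$ summands are of the second kind. Deleting those of the first kind from $z$ leaves a vector $\tilde z$ with $\|\tilde z-l\|,\|\tilde z-u\|\le N'$, and $w$ respects both these differences. As $R$, $\xi$ and $w$ take the same values on $z$ as on $\tilde z$, this contradicts (a).

Finally, $N=K^{O(d)}$ and $N'=K^{O(d^2)}$. In all four cases, $\|w\|\le K^{O(d^3)}$.
\end{proof}

\begin{proposition}\label{Small}
Let a gap system in $d$ variables have coefficients bounded by $K\ge\max(2,d)$. If it has a solution, then it has a solution $f\mapsto Rf$ in $\Z^r$, where $r\le d$ and the entries of $R$ have $2^{O(d\log d)}\log K$ bits.
\end{proposition}
\begin{proof}
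Start with any solution $x$ and the empty matrix. As long as Lemma~\ref{Insertion} applies, append $w$ to $R$ as a last row. The rows are nonzero and pairwise orthogonal, so there are at most $d$ steps. Each step multiplies the logarithm of the bound by $O(d^3)$. At the end, $x$ vanishes on the kernel of $R$ in $\Z^d$. Thus $Rf$ and $(Rf,x(f))$ have the same sign for every $f$, and $R$ alone is a solution.
\end{proof}

\begin{lemma}\label{LeafCheck}
Whether a leaf of size $n$ can be falsified in a chain, or in an integral chain, is decidable in nondeterministic time $2^{O(n\log n)}$.
\end{lemma}
\begin{proof}
Form $\Sigma(H)$ or $\Sigma^+(H)$, guess a matrix $R$ as in Proposition~\ref{Small}, and test the sign conditions. For a gap $(l,u)$, the existence of $z\in\N^d$ with $Rl\le Rz<Ru$ is a disjunction of $O(d^2)$ integer programs in $d$ variables. Each program specifies the first coordinate, if any, where $Rz$ differs from $Rl$, and the first where it differs from $Ru$. Check by Fact~\ref{LP}(iii) that all these programs are infeasible. The procedure is correct by Propositions~\ref{GapSystems} and~\ref{Small}.
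\end{proof}

An accepted matrix yields a countermodel through the proof of Proposition~\ref{GapSystems}. In the integral case, it is just the submonoid of $\Z^r$ generated by the columns of $R$, each variable taking its own column as value.

\section{Decidability and Complexity}\label{complexity}

We begin with the upper bound, which only requires us to assemble the previous results.

\begin{theorem}\label{Upper}
The universal theory of chains, the universal theory of integral chains, and finite consequence in \PMTL\ are in $\mathbf{coNTIME}(2^{O(n\log n)})$.
\end{theorem}
\begin{proof}
To refute a universal sentence, guess how the two sides of each of its atoms compare, and check that these comparisons make the sentence false. They hold together exactly when a certain plain hypersequent of size $O(n)$ is falsified. Guess a branch of its reduction tree and apply Lemma~\ref{LeafCheck} to the leaf. This is correct by Proposition~\ref{Tree}.

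For \PMTL\ we use Theorem~\ref{Completeness}, and first guess which variables take the value $\infty$. Working outwards from the variables, each subformula then either is known to have value $\infty$, or simplifies to a formula without $\bot$ in the remaining variables. What is left is a universal sentence about integral chains.
\end{proof}

We prove the lower bound in five stages. The first two isolate an \textbf{NEXP}-hard problem of arithmetic, and the other three express it in \PMTL.

\paragraph{Stage 1.} A \emph{straight-line program} computes a sequence of natural numbers, starting from $1$. Each new number is the sum, product, nonnegative difference, integer quotient or remainder of two earlier ones. A program of length $s$ computes numbers at most $2^{2^s}$. The idea of the following lemma is due to \cite{BMS}; we prove the version that we need. For a quantified Boolean formula $\psi$, let $\psi(i)\in\{0,1\}$ be its value when its free variables $x_0,x_1,\dots$ are the binary digits of $i$, least significant first.

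\begin{lemma}\label{Constants}
Given a quantified Boolean formula $\psi(x_0,\dots,x_{k-1})$, we can construct in polynomial time a straight-line program for $\sum_{i<2^k}\psi(i)2^i$.
\end{lemma}
\begin{proof}
Put $\psi$ in prenex form, with bound variables $x_k,\dots,x_{m-1}$ from the outside in, where $m\ge1$. Write it using only $\neg,\wedge,\forall$, and put $N=2^m$. Regard the subformulas of the matrix as functions of all $m$ variables, and $\forall x_j\chi$ as a function of $x_0,\dots,x_{j-1}$. If $\chi$ is a function of $j$ variables, let $P_\chi(Y)=\sum_{i<2^j}\chi(i)Y^i$.

Let $Y_0=2$ and $Y_{a+1}=Y_a^{4N^3}$; each step takes $3m+2$ squarings. Proceeding from the leaves of the syntax tree, we compute $P_\chi(Y_a)$ for every occurrence of a subformula $\chi$ at depth $a$. The root gives the required number.

Put $Y=Y_a$ and $Z=Y_{a+1}$. Let $P$ have degree less than $N$ and coefficients in $\{0,1\}$. For $2\le U\le Y^{2N^2}$ we have $P(U)<U^N\le Z-U$, and so
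\begin{equation}\label{Base}
P(U)=P(Z)\bmod(Z-U).
\end{equation}
For a variable, $P_{x_j}(Y)=Y^{2^j}\prod_{i<m,\,i\ne j}(1+Y^{2^i})$. For a negation, we use (\ref{Base}) and $P_{\neg\chi}(Y)=\prod_{i<j}(1+Y^{2^i})-P_\chi(Y)$.

For a conjunction, we are given $P(Z)$ and $Q(Z)$, with coefficients $p_i$ and $q_i$. Put $T=Y^{2N}$, and obtain $P(YT)$ and $Q(T^{N-1})$ from (\ref{Base}). Then
\[ P(YT)\,Q(T^{N-1})\equiv\sum_{i,j<N}p_iq_jY^i\,T^{(i-j)\bmod N}\pmod{T^N-1}. \]
On the right, the coefficient of each power of $T$ is less than $Y^N\le T-2$. So the right side is the remainder modulo $T^N-1$, and its remainder modulo $T$ is the required number $\sum_ip_iq_iY^i$.

For $\forall x_j\chi$, divide $P_\chi(Z)$ by $Z^{2^j}$. The remainder and the quotient are the values at $Z$ of the polynomials of $\chi$ with $x_j=0$ and with $x_j=1$. We combine them as for a conjunction. Each node uses $O(m)$ operations.
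\end{proof}

\paragraph{Stage 2.} An instance of the problem \textsc{Div} consists of a number $t$ in unary and a system of constraints. Put $C=2^{2^t}$. The unknowns range over $\{0,\dots,C^2\}$. A constraint is either a weak linear inequality among the unknowns and the constants $1$ and $C$, with integer coefficients in unary, or a divisibility $X_i\mid X_j$, which includes the requirement $X_i\ge1$. The question is whether the system has a solution.

\begin{lemma}\label{Div}
\textsc{Div} is $\mathbf{NEXP}$-hard.
\end{lemma}
\begin{proof}
Fix a language in \textbf{NEXP} and an input of length $n$. Exponential padding puts the language in \textbf{NP}, and \textsc{Subset Sum} is \textbf{NP}-complete under logarithmic space reductions. We thus obtain an equivalent instance $(w_1,\dots,w_k;W)$ of \textsc{Subset Sum}, of length $2^{n^{O(1)}}$, whose bits are computable in space $n^{O(1)}$.

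We encode subsets by the Chinese remainder theorem, in the manner of \cite{MA}. Let $S=2^\ell$ be the least power of $2$ above $W+\sum_iw_i$. Let $q_i$ be the $(\ell+k)$th power of the $i$th odd prime, so that $q_i>kS$. Put
\[ Q=\prod_iq_i,\qquad\theta_i=(w_iq_i\bmod S)\,\frac{Q}{q_i},\qquad\Theta=\sum_i\theta_i. \]
Then $\Theta<Q$ and $\theta_i\equiv w_iQ\pmod S$. The solutions $X<Q$ of $X^2\equiv X\pmod Q$ correspond to the vectors $\varepsilon\in\{0,1\}^k$, through $X\equiv\varepsilon_i\pmod{q_i}$. For such $X$ we have $X\Theta\bmod Q=\sum_i\varepsilon_i\theta_i$. Since $Q$ is odd, the instance is positive if and only if some $X$ satisfies
\begin{equation}\label{Quadratic}
X^2\bmod Q=X\quad\text{and}\quad(X\Theta\bmod Q)\bmod S=QW\bmod S.
\end{equation}

The $i$th prime can be found by trial division in space $O(\log i)$. Iterated sums and products are in uniform $\mathbf{NC}^2$, hence computable in polylogarithmic space. So the bits of $Q,\Theta,S,W$ are computable in space $n^{O(1)}$. The proof that quantified Boolean formulas are \textbf{PSPACE}-complete \cite{SM} gives, in polynomial time, formulas that define these bits from their positions. Lemma~\ref{Constants} then gives straight-line programs for the four numbers.

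Introduce an unknown for $X$, for each line of these programs, and for each operation in (\ref{Quadratic}). Express a division of $a$ by $b$ as $a=bq+r$ with $r+1\le b$. We obtain a system over $\N$ of linear constraints and products $Z=XY$. It is solvable if and only if the input is accepted, and then all values are at most $2^{2^s}$, for some $s=n^{O(1)}$ that we can compute. Put $t=s+3$, so that $C\ge16\cdot2^{2^s}$.

It remains to remove each product $Z=XY$. Require $8(X+Y)\le C$. For each $U\in\{0,X,Y,X+Y\}$, introduce unknowns equal to $C-U$ and $C-U-1$, and require both to divide a new unknown $P_U\ge1$. These two numbers are coprime, and their product lies in $(C^2/2,C^2]$. Since $P_U\le C^2$, this forces $P_U=(C-U)(C-U-1)$. Hence $Z=XY$ is equivalent to the linear equation $2Z+P_X+P_Y=P_0+P_{X+Y}$.
\end{proof}

\paragraph{Stage 3.} We now work in integral chains, and write a variable for its value. For forms $f,g$, the condition $f\lhd g$ says that the chain misses $[g-f,g)$. If $\sigma$ is an element of the chain and $\sigma\lhd g$, then, as in (\ref{Negative}),
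\begin{equation}\label{Isolated}
z\in M\text{ and }z<g\quad\text{imply}\quad z+k\sigma<g\text{ for all }k\in\N.
\end{equation}

The following conditions transfer an integer ratio from three \emph{input} pairs of variables $(a_i,\hat a_i)$, $i=0,1,2$, to any number of \emph{output} pairs $(o_i,\hat o_i)$, $4\le i\le m$. We use the abbreviations
\begin{gather*}
o_3=-\sum_{i\ge4}o_i,\qquad\hat o_3=-\sum_{i\ge4}\hat o_i,\qquad\sigma=\sum_{i\ge4}(o_i+\hat o_i),\\
\pi_i(a)=a_0+i(a_1-a_0)+\tbinom{i}{2}(a_2-2a_1+a_0).
\end{gather*}
The system \textsc{Copy} has fresh variables $a_i,\hat a_i$ for $3\le i\le m$, and the conditions
\begin{equation}\label{Copy}
a_i=\pi_i(a)+o_i,\qquad\hat a_i=\pi_i(\hat a)+\hat o_i,\qquad\sigma\lhd\hat a_i\qquad(3\le i\le m).
\end{equation}

\begin{lemma}\label{Copying}
Suppose that \textsc{Copy} holds in an integral chain, and that $\hat a_i=Ka_i$ for $i=0,1,2$, where $K$ is a positive integer. Then $\hat o_i=Ko_i$ for every output pair.
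\end{lemma}
\begin{proof}
For $3\le i\le m$, put $\theta_i=Ka_i-\hat a_i=Ko_i-\hat o_i$. Then $\sum_i\theta_i=0$ and $|\theta_i|\le K\sigma$. If $\theta_i<0$, then (\ref{Isolated}) applied to $Ka_i$ gives $Ka_i+K\sigma<\hat a_i$, that is, $\theta_i<-K\sigma$. This is impossible. So all $\theta_i$ are nonnegative, and therefore zero.
\end{proof}

\paragraph{Stage 4.} Take an instance of \textsc{Div} with unknowns $X_1,\dots,X_m$. Put $X_0=1$, and add the divisibilities $X_0\mid X_j$ for $1\le j\le m$. Number all the divisibilities $m+1,\dots,m'$. We construct a system $\Delta$ of conditions on an integral chain.

For $0\le s\le t$, let $V_s=\{a^s_0,a^s_1,a^s_2\}$, and let $V_{t+1}=\{b_k,b'_k:0\le k\le m'\}$. Each $a\in V_s$ has a companion variable $\ddot a$, and also a companion $\dot a$ if $s\ge1$. The system $\Delta$ contains $\ddot a=2a$ for $a\in V_0$. For each $s\le t$, it contains an instance of \textsc{Copy}, called \emph{layer} $s$, with
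\[ \text{inputs }(a,\ddot a)\text{ for }a\in V_s,\qquad\text{outputs }(a,\dot a)\text{ and }(\dot a,\ddot a)\text{ for }a\in V_{s+1}. \]
We denote its fresh variables by $a^s_i,\hat a^s_i$, for $i\ge3$. Put $K_s=2^{2^s}$. By Lemma~\ref{Copying} and induction, these conditions imply
\begin{equation}\label{Ratios}
\dot a=K_sa\quad\text{and}\quad\ddot a=K_{s+1}a\qquad(a\in V_{s+1}).
\end{equation}
In particular, $\dot b=Cb$ and $\ddot b=C^2b$ for $b\in V_{t+1}$.

Write $\delta_k$ for the form $b'_k-b_k$. The remaining conditions of $\Delta$ are:
\begin{enumerate}
\item[(i)] $\delta_0>0$;
\item[(ii)] the linear constraints of the instance, with $X_j$, $1$ and $C$ replaced by $\delta_j$, $\delta_0$ and $\dot b'_0-\dot b_0$ respectively;
\item[(iii)] for the divisibility $X_i\mid X_j$ numbered $k$,
\begin{gather*}
\delta_i\ge\delta_0,\qquad\delta_k=2\delta_i,\qquad0\le2\delta_j\le\ddot b'_k-\ddot b_k,\\
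\delta_i\lhd\ddot b_k+2\delta_j,\qquad\delta_i\lhd\ddot b'_k-2\delta_j.
\end{gather*}
\end{enumerate}
Clearly $\Delta$ can be written down in polynomial time.

\begin{proposition}\label{Encoding}
The instance of \textsc{Div} has a solution if and only if $\Delta$ holds under some valuation into an integral chain.
\end{proposition}
\begin{proof}
$(\Leftarrow)$ Consider a divisibility $X_i\mid X_j$ numbered $k$. By (\ref{Ratios}), the chain contains the points
\[ (C^2-h)b_k+hb'_k=\ddot b_k+2h\delta_i\qquad(0\le h\le C^2), \]
the last of which is $\ddot b'_k$. Since $\delta_i>0$ and $0\le2\delta_j\le2C^2\delta_i$, we can write $2\delta_j=2h\delta_i+\rho$, with $0\le h\le C^2$ and $0\le\rho<2\delta_i$.

If $0<\rho\le\delta_i$, the point $\ddot b_k+2h\delta_i$ contradicts the first $\lhd$ condition in (iii). If $\rho>\delta_i$, then $h<C^2$, and the point $\ddot b'_k-2(h+1)\delta_i$ contradicts the second, because it lies $2\delta_i-\rho$ below $\ddot b'_k-2\delta_j$. So $\rho=0$ and $\delta_j=h\delta_i$.

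The added divisibilities now give $\delta_j=X_j\delta_0$ for integers $0\le X_j\le C^2$. These integers satisfy all the divisibilities and, by (ii), the linear constraints.

$(\Rightarrow)$ Let $X_1,\dots,X_m$ be a solution. For the divisibility $X_i\mid X_j$ numbered $k$, put $X_k=2X_i$. We work in $\Z^{3(t+2)+1}$, whose coordinates we split into blocks $0,\dots,t+1$ of three coordinates each, followed by a last coordinate with unit vector $\epsilon$. Let $\gamma_s(i)$ be the vector that is $(1,i,i^2)$ on block $s$ and zero elsewhere. Set
\[ a^s_i=\gamma_s(i)\quad(i=0,1,2),\qquad b_k=\gamma_{t+1}(k),\qquad b'_k=\gamma_{t+1}(k)+X_k\epsilon. \]
Define the companions by (\ref{Ratios}) and by $\ddot a=2a$ on $V_0$. Define the fresh variables of each layer by the equations in (\ref{Copy}). Since $\pi_i(a^s)=\gamma_s(i)$, each $a^s_i$ agrees with $\gamma_s(i)$ on blocks $0,\dots,s$. Moreover, $\hat a^s_i=K_sa^s_i$.

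Call $a^s_i$ a generator of layer $s$ and index $i$, and call $b_k,b'_k$ generators of layer $t+1$ and index $k$. All generators are positive, so the monoid $M$ that they generate is an integral chain by Dickson's lemma. It contains the values of all variables. The linear conditions of $\Delta$ hold by construction.

To check the $\lhd$ conditions, suppose that a sum of generators agrees with $K\gamma_s(i)$ on blocks $0,\dots,s$. It uses no generator of a layer before $s$, since the first such layer would give a positive coordinate in its own block. The indices $j$ of its generators of layer $s$ therefore satisfy
\[ \sum1=K,\qquad\sum j=Ki,\qquad\sum j^2=Ki^2, \]
whence $\sum(j-i)^2=0$. So the sum uses exactly $K$ generators of layer $s$, all of index $i$.

In layer $s$, the form $\sigma$ vanishes on blocks $0,\dots,s$. An element $z\in M$ of $[\hat a^s_i-\sigma,\hat a^s_i)$ would thus agree with $K_s\gamma_s(i)$ on these blocks. Then $z$ would be $K_sa^s_i$ plus generators of later layers, and so $z\ge\hat a^s_i$, a contradiction.

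Finally, consider a condition $\delta_i\lhd g$ in (iii). An element $z\in M$ of $[g-\delta_i,g)$ would agree with $C^2\gamma_{t+1}(k)$ on all blocks, so it would be a sum of copies of $b_k$ and $b'_k$. Its last coordinate would be a multiple of $2X_i$. The last coordinate of $g$ is also a multiple of $2X_i$, because $X_i\mid X_j$. This is incompatible with $0<g-z\le X_i\epsilon$.
\end{proof}

\paragraph{Stage 5.} We turn $\Delta$ into a single formula. A condition $f\lhd g$ says that $g\le\ceil{g-f}$, and $\ceil{g-f}$ is the value of an implication between two $\odot$-products of variables. After moving negative terms to the other side, every condition of $\Delta$ except (i) is therefore a conjunction of inequalities $v(A)\le v(B)$ between formulas of polynomial size. Let $E$ be the $\odot$-product of the corresponding formulas $B\rightarrow A$, and let $F$ be $b_0\rightarrow b'_0$. Then $\Delta$ holds if and only if $v(E)=0<v(F)$. With a fresh variable $q$, put
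\[ \Phi=(E\rightarrow q)\vee(q\rightarrow F)\vee\bigl(F\rightarrow(q\odot((q\odot q)\rightarrow F))\bigr). \]

\begin{lemma}\label{Internal}
Some valuation into an integral chain has $v(E)=0<v(F)$ if and only if some valuation into an integral chain has $v(\Phi)>0$.
\end{lemma}
\begin{proof}
Write $\kappa=v(q)$ and $\varphi=v(F)$. Then $v(\Phi)>0$ means
\begin{equation}\label{Three}
v(E)<\kappa<\varphi<\kappa+\ceil{\varphi-2\kappa}.
\end{equation}

$(\Rightarrow)$ Let $v(E)=0<v(F)$ in $M$. The monoid $M\times\N$ is an integral chain: $\ceil{(g,k)}$ is $(g,\max(k,0))$ if $g\in M$, and $(\ceil{g},0)$ otherwise. The map $a\mapsto(a,0)$ preserves all operations. Compose $v$ with this map, and give $q$ the value $(0,1)$. Then $\ceil{\varphi-2\kappa}=\varphi$, and (\ref{Three}) holds.

$(\Leftarrow)$ By (\ref{Three}), the chain $M$ misses $[\varphi-2\kappa,\varphi-\kappa]$, and $0<\varphi-\kappa$. By induction, $k\kappa<\varphi-2\kappa$ for all $k\in\N$. So the convex subgroup $\Lambda$ of $M-M$ generated by $\kappa$ contains $v(E)$ but not $\varphi$.

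If $m\in M$ and $m\ge g$ modulo $\Lambda$, then $m+k\kappa\ge g$ for some $k$. As $m+k\kappa\in M$, we get $m\ge\ceil{g}$ modulo $\Lambda$. Hence the image of $M$ modulo $\Lambda$ is an integral chain, and the projection preserves all operations. Composing $v$ with the projection gives the required valuation.
\end{proof}

We can now state the main result.

\begin{theorem}\label{Main}
The following problems are $\mathbf{coNEXP}$-complete under polynomial time reductions:
\begin{enumerate}
\item[(i)] provability and finite consequence in \PMTL;
\item[(ii)] the equational and quasi-equational theories of $\mathsf{C}$ and of $\mathsf{IC}$;
\item[(iii)] the universal theories of the totally ordered members of $\mathsf{C}$ and of $\mathsf{IC}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{Upper}. For hardness, it suffices to treat provability and the two equational theories. By Proposition~\ref{Encoding} and Lemma~\ref{Internal}, an instance of \textsc{Div} has no solution if and only if $\Phi=e$ holds in $\mathsf{IC}$. By Lemma~\ref{Div}, this settles the case of $\mathsf{IC}$.

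Let $p_1,\dots,p_k$ be the variables of $\Phi$. The formula $\Phi\vee\neg p_1\vee\dots\vee\neg p_k$ has value $0$ if some $p_i$ has value $\infty$, and has the value of $\Phi$ otherwise. By Theorem~\ref{Completeness}, it is provable in \PMTL\ if and only if $\Phi=e$ holds in $\mathsf{IC}$.

For $\mathsf{C}$, note that the nonnegative elements of a chain form an integral chain, whose ceiling function is $\max(\ceil{g},0)$. Every integral chain arises in this way from itself. Let $\Phi'$ result from $\Phi$ by conjoining $e$, with $\wedge$, to each variable and to each implication. Then $\Phi'=e$ holds in $\mathsf{C}$ if and only if $\Phi=e$ holds in $\mathsf{IC}$.
\end{proof}

Since $\mathbf{NP}\ne\mathbf{NEXP}$ by the nondeterministic time hierarchy theorem, the short certificates of unprovability that \cite{BM} provides for \textbf{BL} have no counterpart here.

\begin{corollary}
Provability in \PMTL\ is not in $\mathbf{coNP}$.
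\end{corollary}

\end{document}
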